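\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.5ex \@plus -1ex \@minus -.2ex}{2ex \@plus.2ex}{\large\bfseries}}
\makeatother
\numberwithin{equation}{section}
\newcommand{\runin}[1]{\par\medskip\refstepcounter{equation}%
  \noindent\textit{(\theequation) #1}\ }

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
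\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mi}{\mathrm{i}}

\begin{document}

\title{\textbf{Twist flows and the Newstead-Ramanan conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Teleman and Woodward \cite{tw} extended the Newstead-Ramanan
conjecture on Chern classes to all reductive groups, and proved it with
their index formula for the stack of principal bundles on a Riemann
surface. We give a short proof of their theorem by writing down linearly
independent sections of a stabilised tangent bundle. The sections are
Goldman's twists along $g$ disjoint curves, $g$ being the genus. The
moduli space need not be compact.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Introduction %%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
Let $\Sigma$ be a compact Riemann surface of genus $g$, and let $G$ be a
connected complex reductive group, of semi-simple rank $\ell^{ss}$ and
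central rank $\ell^c$. Write $M$ for the moduli orbifold of stable
$G$-bundles on $\Sigma$ of a given topological type. We allow parabolic
structures, with any weights, at finitely many points. Put
$d=(g-1)\ell^{ss}+g\ell^c$.

\begin{maintheorem}
The Chern class $c_k(M)\in H^{2k}(M;\bQ)$ is zero for $k>\dim_\bC M-d$.
\end{maintheorem}

\noindent When semi-stability implies stability, $M$ is compact and this
is the theorem of Teleman and Woodward \cite{tw}, published in
\cite[\S7]{twindex}. For $\GL(2)$ and odd degree, where $d=2g-1$, it is
the conjecture of Newstead and Ramanan \cite{new, ram}. The $K$-theoretic
form of the result in \cite{tw} is a formal consequence (\S\ref{gamma}).

\begin{maintheorem}
If $M$ is compact, the Grothendieck class $\gamma^k(M)\in K^0(M;\bQ)$ is
zero for $k>\dim_\bC M-d$.
\end{maintheorem}

Here is the argument, for semi-simple $G$ of rank $\ell$ and without
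parabolic points. After adding a full flag at one point, we can present
the moduli space as $R/T$. Here, $T$ is a maximal torus in the compact
form $K$ of $G$, and $R$ is a manifold of solutions in $K^{2g}$ to
\[
[A_1,B_1]\cdots[A_g,B_g]\cdot c=1,
\]
for a fixed regular $c\in T$. Choose a maximal torus through each $A_i$.
Multiplying $B_i$ on the right by elements of that torus preserves the
equation, and gives $g\ell$ tangent vectors to $R$ which are visibly
independent over $\bR$. Their images in $R/T$ span an isotropic subspace.
This makes the vectors independent over $\bC$ in
$T(R/T)\oplus\bC^\ell$, where the second summand records the directions
along the $T$-orbits. We have gained $g\ell$ sections at the price of
$\ell$ trivial summands, so the top $(g-1)\ell$ Chern classes vanish.
The choice of tori costs nothing in rational cohomology, because $K/T$
has non-zero Euler characteristic.

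The earlier proofs go by degeneration or by integration. Gieseker
\cite{gies} settled rank $2$ by degenerating $\Sigma$ to a nodal curve,
and Kiem and Li \cite{kiemli} carried his method to rank $3$. Zagier
\cite{zag}, and then Earl and Kirwan \cite{ek}, recovered rank $2$ from
intersection numbers. The only proof for general $G$ known to us is that
of \cite{tw}. It uses an index formula on the stack of bundles, a
vanishing theorem along the unstable strata, the Atiyah-Bott generators,
and the analysis of a singular limit of the formula. None of these is
needed below. Our one substantial input is the Narasimhan-Seshadri
description of $M$ by flat connections, in its parabolic form
(Theorem~\ref{ns}).

The tools we use are old, although we have not seen them combined in this
way. The twists and their isotropy are due to Goldman \cite{gold}; they
underlie the torus actions of Jeffrey and Weitsman \cite{jw}. The closest
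precedent in method is the work of Weitsman \cite{weits} and of Gamse and
Weitsman \cite{gw}, who used explicit sections on the same $T$-space $R$
to kill products of Chern classes of tautological line bundles. The
reduction to full flags is adapted from \cite{tw}, and
Lemma~\ref{transfer} is a case of Dold's fixed-point transfer
\cite{dold}. We include proofs of the statements we take from these
sources. Our sections are not holomorphic, so they say nothing about the
vanishing in algebraic $K$-theory asked about in \cite{tw}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 1 %%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\gamma$-classes and the transfer}
Cohomology has rational coefficients throughout. If an orbifold is the
quotient of a manifold $X$ by a compact group acting with finite
stabilisers, its vector bundles, cohomology and Chern classes are the
equivariant ones of $X$.

\runin{From Theorem 1 to Theorem 2.}\label{gamma}
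For a compact orbifold $M$, the Chern character identifies the rational
$K^0$ of the underlying space with $H^{even}(M)$. The class $\gamma^k(M)$
corresponds to the $k$th elementary symmetric function of the $e^{x_i}-1$,
where $x_1,\dots,x_m$ are the Chern roots of $TM$. Now, a symmetric power
series in the $x_i$ lies in the ideal $(c_{r+1},\dots,c_m)$ exactly when
it vanishes on setting $x_{r+1}=\dots=x_m=0$, since $c_1,\dots,c_r$ stay
algebraically independent under that substitution. Our series does vanish
there if $k>r$. Taking $r=m-d$, we see that Theorem~1 implies Theorem~2.
The same argument applies to $T^*M$.

\runin{Choosing maximal tori.}
Let $K$ be a compact connected Lie group, with maximal torus $T$ and Weyl
group $W$. Suppose that $T$ acts on a manifold $X$, and that
$A=(A_1,\dots,A_g):X\to K^g$ is a smooth map, equivariant for conjugation.
Let $K^g$, and diagonally $T$, act on $F=(K/T)^g$ by left translation.
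Write $p:X\times F\to X$ for the projection, and set
\begin{equation}\label{Y}
Y=\{(x,u)\in X\times F \mid A(x)u=u\}.
\end{equation}
For $u=(u_1T,\dots,u_gT)$, the condition says that each $A_i(x)$ lies in
the torus $u_iTu_i^{-1}$.

\begin{lemma}\label{transfer}
Let $a\in H^*_T(X)$. If $p^*a$ vanishes on an invariant open
neighbourhood $U$ of $Y$, then $a=0$.
\end{lemma}

\begin{proof}
Pull back the equivariant Thom class of the diagonal in $F\times F$ by the
map $(x,u)\mapsto(u,A(x)u)$. We obtain a class $e\in H^*_T(X\times F)$,
of degree $\dim_\bR F$, which vanishes on the complement of $Y$. That
complement and $U$ form an open cover, so $p^*a\cdot e=0$. The integral
of $e$ over $\{x\}\times F$ is the Lefschetz number of $A(x)$. As $K^g$
is connected, this equals $\chi(F)=|W|^g$. Therefore
$0=p_*(p^*a\cdot e)=|W|^g\,a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 2 %%%%%%%%%%%%%%%%%%%%%%%%
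\section{Stable bundles and flat connections}
Theorem~1 is empty for $g=0$, so let $g\ge1$. The isogeny
$G\to G_{ad}\times G/[G,G]$ maps $M$ to the product of a moduli space
$M_{ad}$ for the adjoint group with a complex torus of dimension
$g\ell^c$. This map is an isomorphism on tangent spaces, because it does
not change the adjoint bundle. So $TM$ is the pull-back of $TM_{ad}$ plus
a trivial bundle of rank $g\ell^c$, and we may assume from now on that
\emph{$G$ is of adjoint type and of rank $\ell$}. Then $d=(g-1)\ell$.
Let $K\subset G$ be a maximal compact subgroup and $T\subset K$ a maximal
torus, with Lie algebras $\frk$ and $\frt$. Fix an invariant inner product
$\langle\,,\rangle$ on $\frk$.

\runin{Parabolic structures.}
Let $y_1,\dots,y_n$ be the marked points ($n\ge0$), with weights
$\mu_j\in\mi\frt$ in the closed Weyl alcove. A parabolic bundle $E$ is
\emph{stable} if
\begin{equation}\label{stable}
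\deg\sigma^*E(\chi_P)+\sum\nolimits_j (w_j\chi_P)(\mu_j)<0
\end{equation}
for every reduction $\sigma$ to a standard maximal parabolic subgroup $P$.
Here $\chi_P$ is the determinant character of $P$ on its Lie algebra, and
$w_j\in W$ is the position of $\sigma(y_j)$ relative to the flag at $y_j$
\cite[\S2.1]{twpar}. These conditions change only along a locally finite
set of rational hyperplanes, so we may take the weights to be rational.
Parabolic bundles then give equivariant bundles on a ramified Galois cover
of $\Sigma$, and the left side of \eqref{stable} is the degree upstairs
divided by the degree of the cover \cite[\S2.2]{twpar}. This also
describes stability for weights on an affine wall of the alcove
\cite{bs}. In all cases, the left side lies in $\frac1D\bZ$, for a positive
integer $D$ independent of $E$ and $\sigma$.

\runin{Holonomy.}
Let $\Sigma^\circ=\Sigma\setminus\{y_1,\dots,y_n\}$, and let
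$\cC_j\subset K$ be the conjugacy class of $\exp(2\pi\mi\mu_j)$. In terms
of standard generators, a representation $\rho$ of $\pi_1\Sigma^\circ$ with
these local holonomies is a point $(A,B,C)$ of $K^{2g}\times\prod_j\cC_j$
satisfying
\begin{equation}\label{relation}
\prod_{i=1}^g A_iB_iA_i^{-1}B_i^{-1}\cdot\prod_{j=1}^n C_j=1.
\end{equation}
The solutions with finite centraliser in $K$ are open among all solutions,
and form a submanifold $\cR$. Call $N$ the orbifold $\cR/K$. Its tangent
space at $\rho$ is the image of $H^1_c(\Sigma^\circ;\frk_\rho)$ in
$H^1(\Sigma^\circ;\frk_\rho)$, with coefficients in the flat adjoint
bundle. On classes of closed, compactly supported $1$-forms, the
Atiyah-Bott symplectic form is
\begin{equation}\label{omega}
\omega([\alpha],[\alpha'])=\int_{\Sigma^\circ}\langle\alpha\wedge\alpha'\rangle;
\end{equation}
see \cite{ab, ghjw}. We quote the following classical result.

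\begin{theorem}\label{ns}
The orbifold $N$ has a complex structure for which $\omega$ is a K\"ahler
form. Every stable parabolic bundle comes from a flat $K$-connection on
$\Sigma^\circ$, and the holonomy of this connection defines a local
biholomorphism of orbifolds $M\to N$.
\end{theorem}

\noindent For $n=0$, see Narasimhan-Seshadri \cite{ns}, Ramanathan
\cite{raman} and Atiyah-Bott \cite{ab}. The parabolic case is the
equivariant form of the same theory on the Galois cover
\cite{ms, twpar, bs}; the correspondence for arbitrary groups and weights
is also in \cite{bgm}. On the cover, tangent vectors are invariant harmonic
$1$-forms and the complex structure is the Hodge star, which accounts for
the positivity of $\omega$. (We say ``local'' only because centralisers in
$K$ may be disconnected.)

\runin{Adding a full flag.}
Call $N$ \emph{regular} if $n\ge1$ and the last class $\cC_n$ contains an
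element $c$ whose centraliser in $K$ is $T$. Pick an unmarked point $y$,
and let $\pi:M'\to M$ be the bundle of Borel reductions of the fibre $E_y$.
The fibres of $\pi$ are full flag varieties of $G$.

\begin{proposition}\label{flag}
There is a local biholomorphism from $M'$ to a regular $N$.
\end{proposition}

\begin{proof}
Give $y$ a rational, strictly dominant weight $\nu$. If $\nu$ is small,
then $\exp(2\pi\mi\nu)$ has the same centraliser as $\nu$, namely $T$, and
$|(w\chi_P)(\nu)|<1/D$ for all $w$ and $P$. For a bundle in $M$, the left
side of \eqref{stable} is at most $-1/D$, so it stays negative when we
add the term for $y$. Hence $M'$ is an open part of the moduli space of
stable bundles with weights $\mu_1,\dots,\mu_n,\nu$. Apply
Theorem~\ref{ns} to that space.
\end{proof}

\begin{corollary}\label{enough}
To prove Theorem 1, it suffices to show that $c_k(N)=0$ for every regular
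$N$ and every $k>\dim_\bC N-(g-1)\ell$.
\end{corollary}

\begin{proof}
That vanishing pulls back to $M'$. Let $T_\pi$ be the tangent bundle
along the fibres of $\pi$, of rank $r=\dim_\bC M'-\dim_\bC M$. We have
$c(M')=\pi^*c(M)\cdot c(T_\pi)$. Moreover, $\pi_*c_j(T_\pi)=0$ for $j<r$
by degree, while $\pi_*c_r(T_\pi)=\chi(K/T)=|W|$. So
\[
\pi_*c_{k+r}(M')=|W|\cdot c_k(M),
\]
and the left side vanishes for $k>\dim_\bC M-(g-1)\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 3 %%%%%%%%%%%%%%%%%%%%%%%%
\section{The twists}
From now on, $N$ is regular. The $K$-equivariant map
$C_n:\cR\to\cC_n\cong K/T$ is a fibre bundle. Its fibre $R$ over $c$ is a
manifold on which $T$ acts with finite stabilisers, and $N=R/T$. Write
$q:R\to N$ for the quotient map.

For $\rho=(A,B,C)\in R$, let
\[
\frz(\rho)=\{\xi\in\frk^g \mid \Ad(A_i)\xi_i=\xi_i \text{ for all } i\}.
\]
Given $\xi\in\frz(\rho)$, replace every $B_i$ by $B_i\exp(s\xi_i)$, keeping
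$A$ and $C$ fixed. The commutators in \eqref{relation} do not change, so
for small $s$ we get a path $\rho_s$ in $R$. Its velocity at $s=0$ is the
\emph{twist} $v(\xi)\in T_\rho R$. Since the $B_i$-component of $v(\xi)$ is
$B_i\xi_i$, the linear map $v$ is injective.

\begin{lemma}[Goldman]\label{isotropic}
The vectors $dq(v(\xi))$, for $\xi\in\frz(\rho)$, form an isotropic
subspace for $\omega$.
\end{lemma}

\begin{proof}
Let $a_i,b_i$ be the generating loops with holonomies $A_i,B_i$. Choose
disjoint closed annuli $S_1,\dots,S_g\subset\Sigma^\circ$, such that $S_i$
runs alongside $a_i$, is crossed once by $b_i$ near the end of that loop,
and meets no other generator. (In the standard polygon, $S_i$ is a strip
next to the side $a_i^{-1}$, joining the sides $b_i$ and $b_i^{-1}$.) As
$\xi_i$ is fixed by $A_i$, it extends to a flat section of $\frk_\rho$ over
$S_i$. Take smooth functions $f_i$ on $S_i$, equal to $0$ near one boundary
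circle and to $1$ near the other, and put
\[
\alpha_\xi=\sum\nolimits_i \xi_i\,df_i,
\]
extended by zero. This form is closed and compactly supported, and
$[\alpha_\xi\wedge\alpha_\xi]=0$. Adding $s\alpha_\xi$ to the flat
connection therefore keeps it flat. With the boundary circles suitably
ordered, the effect on the holonomy is to insert $\exp(s\xi_i)$ where $b_i$
crosses $S_i$, which produces $\rho_s$. So $dq(v(\xi))=[\alpha_\xi]$.
Finally, the integrand $\langle\alpha_\xi\wedge\alpha_{\xi'}\rangle$ in
\eqref{omega} is identically zero, because the annuli are disjoint and
$df_i\wedge df_i=0$.
\end{proof}

\runin{The stabilised tangent bundle.}
A twist may be tangent to a $T$-orbit, and so be lost in $N$. To retain
it, let $\theta:TR\to\frt$ be the orthogonal projection onto the tangent
spaces to the orbits, which we identify with $\frt$ by the action. We use
the metric on $R$ induced from the bi-invariant one on $K$. Set
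\[
V=q^*TN\oplus\frt_\bC,\qquad \iota=(dq,\theta):TR\to V.
\]
The real-linear bundle map $\iota$ is injective and $T$-equivariant. Since
$T$ is abelian, it acts trivially on $\frt_\bC$; this is the reason for
passing to a regular $N$. Thus $V$ is an equivariant complex vector bundle
with
\begin{equation}\label{V}
\mathrm{rank}\,V=\dim_\bC N+\ell,\qquad
c(V)=c(N)\ \text{ in } H^*_T(R)=H^*(N).
\end{equation}

\begin{lemma}\label{independent}
The complex-linear extension $\frz(\rho)\otimes_\bR\bC\to V_\rho$ of
$\iota\circ v$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\iota v(\xi)+\mi\cdot\iota v(\xi')=0$, with
$\xi,\xi'\in\frz(\rho)$. Taking real and imaginary parts in $\frt_\bC$
gives $\theta v(\xi)=\theta v(\xi')=0$. In $TN$, the vectors
$z=dq(v(\xi))$ and $z'=dq(v(\xi'))$ satisfy $z'=\mi z$. By
Lemma~\ref{isotropic},
\[
\|z\|^2=\omega(z,\mi z)=\omega(z,z')=0,
\]
so $z=z'=0$. Hence $\iota v(\xi)=\iota v(\xi')=0$. As $\iota$ and $v$ are
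injective, $\xi=\xi'=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 4 %%%%%%%%%%%%%%%%%%%%%%%%
\section{The vanishing}
The dimension of $\frz(\rho)$ varies with $\rho$, but a choice of maximal
tori through the $A_i$ picks out a copy of $\frt^g$ inside it.
Lemma~\ref{transfer} allows us to make that choice.

\begin{proof}[Proof of Theorem 1]
Take $X=R$ in \eqref{Y}, with the map $A:R\to K^g$ given by the holonomies
$A_i$. Each $\eta\in\frt^g$ defines a section $s_\eta$ of $p^*V$ over
$R\times F$, as follows. At the point $(\rho,u)$, put
$\xi_i=\Ad(u_i)\eta_i$; this depends only on the coset $u_iT$. Take the
tangent vector to $K^{2g}\times\prod_j\cC_j$ at $\rho$ whose
$B_i$-components are $B_i\xi_i$ and whose other components are zero.
Project it orthogonally to $T_\rho R$, and apply $\iota$. Every step is
smooth and commutes with $T$, so $s_\eta$ is a smooth invariant section.

At a point of $Y$ we have $A_i\in u_iTu_i^{-1}$. So $\eta\mapsto\xi$
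embeds $\frt^g$ in $\frz(\rho)$, the vector being projected is already
the twist $v(\xi)$, and $s_\eta=\iota v(\xi)$. By Lemma~\ref{independent},
a basis of $\frt^g$ gives $g\ell$ sections which are independent over $\bC$
along $Y$. The set $U$ where they are independent is thus an invariant
open neighbourhood of $Y$. Over $U$, they span an equivariantly trivial
sub-bundle of $p^*V$. By \eqref{V}, the quotient bundle has total Chern
class $p^*c(N)|_U$ and rank
\[
\dim_\bC N+\ell-g\ell=\dim_\bC N-(g-1)\ell.
\]
For $k$ above this rank, $p^*c_k(N)$ vanishes on $U$, and
Lemma~\ref{transfer} gives $c_k(N)=0$. Corollary~\ref{enough} completes
the proof.
\end{proof}

\end{document}
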